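# A short proof that ultrafilter orders on Suslinean chainable continua have type [0,1]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciszewski, Ścisłowska and Vejnar proved that an ultrafilter order on a nondegenerate chainable continuum has the order type of $[0,1]$ exactly when the continuum is Suslinean, and that there is then an order isomorphism of Borel class $(1,1)$. Their proof iterates Kuratowski's tranche decomposition through the countable ordinals and uses a theorem of Mohler to stop the iteration. We give a short proof from textbook facts. It applies to every linear order on a continuum in which subcontinua are convex.

## 1. The theorem

A *continuum* is a nonempty compact connected metric space. It is *Suslinean* if every family of pairwise disjoint nondegenerate subcontinua is countable. It is *hereditarily decomposable* if every nondegenerate subcontinuum is the union of two of its proper subcontinua.

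A *chain* on a continuum $X$ is an open cover $d_1,\dots,d_k$ whose members, called *links*, satisfy $d_i\cap d_j\ne\emptyset\iff|i-j|\le1$. The continuum is *chainable* if it has a sequence of chains $D_n$ whose mesh (largest diameter of a link) tends to $0$. Such a sequence and a non-principal ultrafilter $\mathcal U$ on $\mathbb N=\{1,2,\dots\}$ define an *ultrafilter order*:

> $x\le y$ if, for $\mathcal U$-almost all $n$, there are $i\le j$ such that $x$ lies in the $i$-th link and $y$ in the $j$-th link of $D_n$.

This notion is due to J. Różycki and was developed in [MSV]. We write $X_\le$ for $X$ with the order topology. A space is *ccc* if every family of pairwise disjoint nonempty open sets is countable.

**Theorem** ([MSV, Theorems 5.2 and 5.6]). *Let $\le$ be an ultrafilter order on a nondegenerate chainable continuum $X$. The following are equivalent:*

- *(i) $X$ is Suslinean;*
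- *(ii) $(X,\le)$ is order isomorphic to $[0,1]$;*
- *(iii) $X_\le$ is ccc;*
- *(iv) the identity $X\to X_\le$ is Borel measurable.*

*When these hold, every order isomorphism $h\colon X\to[0,1]$ is of class $(1,1)$: preimages of open sets under both $h$ and $h^{-1}$ are $F_\sigma$.*

### The previous proof

The only earlier proof I know is that of [MSV]. It maps $X$ monotonically onto an arc by Kuratowski's tranche decomposition, and then does the same to each nondegenerate fibre. It continues by transfinite recursion, maintaining six conditions and taking inverse limits of arcs at limit stages. Mohler's theorem on the depth of tranches [Mo] shows that the recursion ends at a countable stage. The Borel class of $h$ is tracked through the recursion, and that of $h^{-1}$ has a separate argument. The implication (iv)⇒(i) uses the Kuratowski–Mycielski theorem in the hyperspace of subcontinua.

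### What is new

The proof below uses no tranches, ordinal recursion, inverse limits or hyperspaces, and neither Mohler's theorem nor the Kuratowski–Mycielski theorem. The main new step is Lemma 3: *a minimal subcontinuum touching a Dedekind cut is a single point*. This gives completeness of the order directly. One countable family of subcontinua then gives separability and both Borel estimates.

Call a linear order on a continuum **admissible** if every subcontinuum $K$ is convex, that is, $x<z<y$ and $x,y\in K$ imply $z\in K$. We use no other property of ultrafilter orders. So we prove the theorem for **every admissible order on a nondegenerate continuum**.

Section 3 gives similarly short proofs of the two complexity theorems [MSV, Theorems 7.4 and 7.6], again for all admissible orders. It is not needed for the main theorem.

The first two lemmas are known in substance, and we prove them in full. Lemma 1 corresponds to [MSV, Lemma 4.2]. The counting of components in Lemma 2 has counterparts in [BFNT, proof of Theorem 1] and in the treatment of $h^{-1}$ in [MSV]. That Suslinean continua are hereditarily decomposable is classical. The density half of Lemma 3 is close to Bankston's results on gap-free betweenness [B].

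### Textbook facts used

Besides Zorn's lemma and the Baire category theorem, we use the following.

- **(F1)** The intersection of a nonempty nested family of continua is a continuum [E, §6.1].
- **(F2)** *Boundary bumping.* If $W$ is a nonempty proper open subset of a continuum $X$, then every component of $\overline W$ meets $X\setminus W$ [N, Theorem 5.4].
- **(F3)** The components of a compact metric space are the nonempty fibres of a continuous map into $\{0,1\}^{\mathbb N}$. (Take the indicator functions of the countably many clopen sets, and use that components equal quasi-components [E, §6.1].)
- **(F4)** A $\sigma$-compact metric space is countable or has cardinality $\mathfrak c$ [K, §6].
- **(F5)** *Cantor's characterization of $[0,1]$* (see [J, Chapter 4]). A *cut* of a linear order is a partition $(A,B)$ with every point of $A$ below every point of $B$. We allow either part to be empty. A linear order with at least two points is isomorphic to $[0,1]$ provided that some countable set meets every interval $(a,b)$ with $a<b$, and that in every cut $A$ has a greatest element or $B$ has a least element.

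## 2. The proof

**Lemma 1.** *Every ultrafilter order is an admissible linear order.*

*Proof.* Let $i_n(x)$ be the least index of a link of $D_n$ containing $x$. A point lies in one link or in two consecutive links, and two distinct points share no link when $n$ is large. So for $x\ne y$ we have $i_n(x)\ne i_n(y)$ for all large $n$, and
$$x<y\iff i_n(x)<i_n(y)\ \text{ for $\mathcal U$-almost all }n.$$
Hence $\le$ is a linear order.

Suppose that $x<z<y$, and that a subcontinuum $K$ contains $x$ and $y$ but not $z$. Choose $n$ with $i_n(x)<i_n(z)<i_n(y)$ and $\operatorname{mesh}D_n<\operatorname{dist}(z,K)$. The link with index $i_n(z)$ misses $K$. The union of the earlier links and the union of the later links are then disjoint open sets that cover $K$, and both meet $K$. This contradicts connectedness. ∎

To handle (i) and (iv) together, we use a formal weakening of (i):

$$X\text{ does not contain }\mathfrak c\text{ pairwise disjoint nondegenerate subcontinua.}\tag{S}$$

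**Lemma 2.** *Let $X$ be a nondegenerate continuum satisfying* (S).

*(a) There is a countable family $\mathcal N$ of subcontinua such that every open subset of $X$ is a union of members of $\mathcal N$.*

*(b) $X$ is hereditarily decomposable.*

*Proof.* (a) Fix a countable base of nonempty proper open sets. For each $W$ in this base, put into $\mathcal N$ the components of $\overline W$ that meet $W$. For a fixed $W$, these components are pairwise disjoint, and they are nondegenerate by (F2). So there are fewer than $\mathfrak c$ of them. They correspond to the points of the $\sigma$-compact set $q(W)$, where $q$ is the map given by (F3) for $\overline W$. By (F4) there are only countably many. Thus $\mathcal N$ is countable.

If $U$ is open and $x\in U$, choose a basic $W$ with $x\in W\subseteq\overline W\subseteq U$. The component of $x$ in $\overline W$ belongs to $\mathcal N$ and lies in $U$.

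(b) Since (S) passes to subcontinua, it suffices to decompose $X$. By (a), countably many proper subcontinua cover $X$. By Baire's theorem one of them, $N$, has nonempty interior. If $X\setminus N$ is connected, then $X$ is the union of the proper subcontinua $N$ and $\overline{X\setminus N}$.

Otherwise $X\setminus N$ splits into disjoint nonempty open sets $P$ and $Q$, and $X$ is the union of the proper closed sets $N\cup P$ and $N\cup Q$. Each of these is connected, since a relatively clopen subset missing $N$ is clopen in $X$, hence empty. ∎

**Lemma 3.** *Let $\le$ be an admissible order on a hereditarily decomposable continuum $X$.*

*(a) If $a<b$, then $(a,b)\ne\emptyset$.*

*(b) In every cut $(A,B)$, either $A$ has a greatest element or $B$ has a least element.*

*Proof.* Both parts follow from one observation. Suppose that a family $\mathcal C$ of subcontinua contains $X$ and has two properties:

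1. the intersection of any nonempty nested subfamily of $\mathcal C$ belongs to $\mathcal C$;
2. if $K_1,K_2$ are subcontinua and $K_1\cup K_2\in\mathcal C$, then $K_1\in\mathcal C$ or $K_2\in\mathcal C$.

Then *$\mathcal C$ contains a singleton*. Indeed, $\mathcal C$ has a minimal member by (1) and Zorn's lemma. By (2), this member is not the union of two proper subcontinua, so it is a singleton.

(a) Suppose that $(a,b)=\emptyset$, and let $\mathcal C$ consist of the subcontinua containing both $a$ and $b$. Property (1) follows from (F1). For (2), connectedness gives a point $c\in K_1\cap K_2$, and either $c\le a$ or $c\ge b$. If $c\le a$, the $K_i$ containing $b$ also contains $a$, by convexity. If $c\ge b$, the $K_i$ containing $a$ also contains $b$. So $\mathcal C$ contains a singleton, which is absurd.

(b) Say that a subcontinuum $K$ *touches* the cut if $K\cap A$ is nonempty and cofinal in $A$, or $K\cap B$ is nonempty and coinitial in $B$. Let $\mathcal C$ be the family of these subcontinua. Clearly $X\in\mathcal C$. Property (2) holds because if a union of two sets is cofinal (or coinitial) in a linear order, then so is one of the two sets.

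For (1), let $K$ be the intersection of a nonempty nested subfamily of $\mathcal C$. By (F1) it is a continuum. Pick $p\in K$. By symmetry we may assume that $p\in A$. Let $a\in A$ with $a\ge p$. Each member of the subfamily contains a cofinal subset of $A$ or meets $B$, so it contains a point $\ge a$. It also contains $p$, so by convexity it contains $a$. Thus $K\supseteq\{a\in A:a\ge p\}$, and $K$ touches the cut.

Hence some singleton touches the cut. Its point is the greatest element of $A$ or the least element of $B$. ∎

**Proof of the Theorem.** By Lemma 1, it suffices to treat an arbitrary admissible order on a nondegenerate continuum $X$.

Assume (S), and take $\mathcal N$ from Lemma 2. Let $J$ be an open interval or open ray of the order, and let $x\in J$. The complement of the set of endpoints of $J$ is open in $X$, so some $N\in\mathcal N$ contains $x$ and misses these endpoints. By convexity, $N\subseteq J$. Therefore
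$$\text{every set that is open in }X\text{ or in }X_\le\text{ is a union of members of }\mathcal N.\tag{$*$}$$

Choose one point from each member of $\mathcal N$. By $(*)$ and Lemmas 2(b) and 3(a), this countable set meets every interval $(a,b)$ with $a<b$. Lemma 3(b) and (F5) now give (ii).

The members of $\mathcal N$ are closed in $X$, so by $(*)$ every open subset of $X_\le$ is $F_\sigma$ in $X$. This gives (iv). It also shows, for any order isomorphism $h\colon X\to[0,1]$, that $h^{-1}(V)$ is $F_\sigma$ whenever $V$ is open. Each $h(N)$ with $N\in\mathcal N$ is a convex subset of $[0,1]$, hence $F_\sigma$. So by $(*)$, $h(U)$ is $F_\sigma$ whenever $U$ is open in $X$. Thus $h$ is of class $(1,1)$.

The implications (i)⇒(S) and (ii)⇒(iii) are trivial, so it remains to prove (iii)⇒(i) and (iv)⇒(S). Every nondegenerate subcontinuum has three points $a<c<b$, and so contains the nonempty open interval $(a,b)$. This gives (iii)⇒(i). It also shows that if (S) fails, then $X_\le$ has $\mathfrak c$ pairwise disjoint nonempty open sets, and therefore $2^{\mathfrak c}$ open sets. Since $X$ has only $\mathfrak c$ Borel sets, (iv) then fails. ∎

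## 3. The complexity of the order relation

The next two statements extend [MSV, Theorems 7.4 and 7.6] to admissible orders. Put $M=\{(x,y)\in X^2:x\le y\}$.

**Corollary 4.** *For an admissible order on a nondegenerate Suslinean continuum $X$, the set $M$ is both $F_\sigma$ and $G_\delta$ in $X^2$.*

*Proof.* Distinct points lie in disjoint members of $\mathcal N$. Of two disjoint convex sets, one lies entirely below the other. So the relation $<$ is the union of the countably many compact sets $N\times N'$ with $N,N'\in\mathcal N$ and $N$ entirely below $N'$. Hence $<$ and $>$ are $F_\sigma$. Now $M$ is the union of $<$ and the diagonal, and it is also the complement of $>$. ∎

The *Knaster continuum* is
$$\{(x_0,x_1,\dots):x_k\in[0,1],\ f(x_{k+1})=x_k\text{ for all }k\ge0\},\qquad f(u)=1-|2u-1|.$$
The proof of [MSV, Theorem 7.6] uses five lemmas on the orientations of semicircles in a planar model of this continuum. We reduce instead to the folklore argument that the classes of binary sequences modulo finite changes admit no definable linear order.

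We need two standard facts. Analytic and co-analytic sets have the Baire property [K, 21.6]. A subset of $\{0,1\}^{\mathbb N}\times\{0,1\}^{\mathbb N}$ that has the Baire property and is invariant under changing finitely many coordinates is meager or comeager; this is the topological zero–one law [K, 8.46].

**Proposition 5.** *For an admissible order on the Knaster continuum $X$, the set $M$ is neither analytic nor co-analytic.*

*Proof.* Let $g_0(u)=u/2$ and $g_1(u)=1-u/2$ be the inverse branches of $f$. For $s\in\{0,1\}^{\mathbb N}$ and $n\ge0$, put
$$L_n(s)=\{x\in X:x_k=g_{s_k}(x_{k-1})\text{ for all }k>n\},\qquad L(s)=\bigcup_nL_n(s).$$
Each $L_n(s)$ is an arc, parametrized by $x_n\in[0,1]$. These arcs increase with $n$, so $L(s)$ is convex.

Write $s\sim t$ if $s$ and $t$ differ in only finitely many places. If $s\sim t$, then $L(s)=L(t)$. If $s\not\sim t$, then $L(s)\cap L(t)=\emptyset$. Indeed, a common point would satisfy $g_0(x_j)=g_1(x_j)$, that is $x_j=1$, for infinitely many $j$. But $x_j=1$ forces all earlier coordinates to be $0$.

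Let $p(s)$ be the point of $L_0(s)$ with $x_0=0$. The map $p$ is continuous. Put
$$R=\{(s,t):s\not\sim t\text{ and }(p(s),p(t))\in M\}.$$
For $s\not\sim t$, we have $(s,t)\in R$ exactly when $L(s)$ lies entirely below $L(t)$. So $R$ is invariant under finite changes.

The relation $\sim$ is a meager $F_\sigma$ set. If $M$ were analytic or co-analytic, then $R$ would be too, and $R$ would therefore be meager or comeager. Both are impossible, because $R$ and its image under the homeomorphism $(s,t)\mapsto(t,s)$ partition the comeager set $\{(s,t):s\not\sim t\}$. ∎
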